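\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
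\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}

\title[Amenability and the approximation property]{Amenability and the approximation property for Fell bundles over locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L55 (Primary), 22A22 (Secondary).}
\keywords{Fell bundles, groupoids, amenability, approximation property, nuclearity}

\begin{document}

\begin{abstract}
We prove that a separable, saturated Fell bundle over a second countable, locally compact, Hausdorff groupoid with a Haar system has the approximation property if and only if it is measurewise amenable, and that these properties are invariant under equivalence. If the isotropy groups are discrete, the reduced cross-sectional algebra is nuclear exactly when the unit algebra is nuclear and the bundle has the approximation property. This answers three questions that Kranz posed for \'etale groupoids. The nuclearity criterion fails already for compact abelian isotropy groups, and we give a version of it that holds without any assumption on the isotropy.
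\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Amenability of a noncommutative dynamical system can be formulated in two ways. Following Anantharaman-Delaroche \cite{AD87}, one can ask for almost invariant vectors in the centre of an enveloping von Neumann algebra. Following Exel \cite{Exe97,EN02}, one can ask for an \emph{approximation property}, which consists of norm estimates in the $C^*$-algebra itself. For actions of locally compact groups the two agree, by the work of Buss--Echterhoff--Willett, Bearden--Crann and Ozawa--Suzuki \cite{BEW24,BC22,OS21}. For Fell bundles over groups, see \cite{ABF22,BF25}. For groupoids without coefficients, the two notions are measurewise and topological amenability. Their equivalence was shown in \cite{ADR00} when the orbits are countable, and very recently by Kranz \cite{Kra26} for all $\sigma$-compact locally compact groupoids.

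Groupoids with noncommutative coefficients were treated in \cite{Kra22}. There Kranz defined both notions in the \'etale case. He proved that a reduced crossed product is nuclear if and only if the coefficient algebra is nuclear and the action is measurewise amenable, and that the approximation property of an action implies its measurewise amenability. Buss and Mart\'inez \cite{BM23} extended the approximation property, and its sufficiency for nuclearity, to inverse semigroups. Three questions were left open in \cite{Kra22}:
\begin{enumerate}
\item whether measurewise amenability implies the approximation property;
\item whether nuclearity of the reduced algebra of a Fell bundle implies the approximation property;
\item whether the approximation property passes to equivalent Fell bundles.
\end{enumerate}
We answer all three positively, and we do so without assuming \'etaleness. In the following statements, groupoids are second countable, locally compact and Hausdorff and have a Haar system. Fell bundles are separable and saturated, as in \cite{Kra22}.

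\begin{thmintro}[Theorem \ref{thm:main}]\label{thmA}
A Fell bundle over a groupoid has the approximation property if and only if it is measurewise amenable. In particular, this holds for groupoid actions on separable $C^*$-algebras.
\end{thmintro}

\begin{thmintro}[Theorem \ref{thm:equiv}]\label{thmB}
The approximation property is invariant under equivalence of Fell bundles.
\end{thmintro}

\begin{thmintro}[Theorem \ref{thm:nuclear}]\label{thmC}
Let $\sB$ be a Fell bundle over a groupoid $G$, with unit algebra $A$. The following are equivalent.
\begin{enumerate}
\item $A$ is nuclear and $\sB$ has the approximation property.
\item For every $G$-space $Y$, the pull-back of $\sB$ to $Y\rtimes G$ has a nuclear reduced cross-sectional algebra.
\end{enumerate}
If $G$ has discrete isotropy groups, for instance if $G$ is \'etale or principal, these conditions hold if and only if $C^*_r(\sB)$ is nuclear.
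\end{thmintro}

For the trivial line bundle, Theorem \ref{thmA} is the second countable Hausdorff case of \cite{Kra26}, and the last assertion of Theorem \ref{thmC} goes back to \cite[Cor.~6.2.14]{ADR00}. That nuclearity of $A$ passes to $C^*_r(\sB)$ over an \emph{amenable} groupoid is due to Takeishi and LaLonde \cite{Tak14,LaL19}. Example \ref{eg} shows that ``discrete'' cannot be replaced by ``compact abelian'' in Theorem \ref{thmC}.

Let us describe the main point of the proof. As in \cite{BC22,BEW24,OS21}, we pass from weak to norm estimates with the Hahn--Banach theorem. The obstacle is that the maps $\Phi_\xi$ in the approximation property depend quadratically on a single vector $\xi$, so that they need not form a convex set. Over a non-compact group one can translate several vectors far apart and add them (cp.\ \cite{OS21}), but a groupoid has no such translations in general. We therefore fix a scalar function $\eta$ and look for $\xi$ in the form $k^{1/2}\eta$, where $k$ is a positive compact operator which almost commutes with the bundle. The conditions on $k$ are convex, and the square root is harmless because it obeys a commutator estimate that does not involve $\|k\|$. The model for this is Godement's square root of a positive definite function \cite{God48}. Uniform estimates are then obtained by an averaging procedure, a Fell bundle version of the ones in \cite{BC22,Kra26}, which also gives Theorem \ref{thmB}.

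\section{Preliminaries}

\subsection{Notation}
We refer to \cite{MW08} for Fell bundles and to \cite{ADR00} for measured groupoids.

\begin{conv}
Groupoids and $G$-spaces are second countable, locally compact and Hausdorff, unless they are only said to be Borel. Groupoids carry a Haar system. Fell bundles are upper semicontinuous, separable and saturated.
\end{conv}

We fix a Fell bundle $\sB$ over a groupoid $G$ with unit space $X$ and Haar system $\lambda$. We write $\int_{G^x}\cdots dt$ for integrals against $\lambda^x$, and we fix a Borel function $\eta_0>0$ on $G$ with integral $1$ over every $G^x$. We put $\sA=\sB|_X$, $A_x=\sB_x$ and $A=C_0(X,\sA)$. The algebra $C^*(\sB)$ is the completion of $C_c(\sB)$ with respect to all $\|\cdot\|_I$-decreasing representations. Quasi-invariant measures $\mu$ on $X$ are probability measures. We write $\nu=\mu\circ\lambda$ and choose $\Delta=d\nu/d\nu^{-1}$ to be a Borel homomorphism. Integrals of operator fields are weak integrals.

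We use the following results of Choi--Effros and Connes \cite{CE76,Con76}. A separable $C^*$-algebra is nuclear if and only if all its representations on separable Hilbert spaces have injective commutant, and it suffices to test factor representations. In particular, $A$ is nuclear if and only if every $A_x$ is nuclear. A direct integral of von Neumann algebras is injective if and only if almost all of its fibres are.

\subsection{Representations}
A \emph{strict representation} $(\mu,\sH,\pi)$ of $\sB$ consists of a quasi-invariant measure, a Borel Hilbert bundle over $X$, and a Borel $*$-functor sending $b\in\sB_g$ to $\pi(b)\in\cL(\sH_{s(g)},\sH_{r(g)})$. Passing to essential subspaces, we always assume that each $A_x$ acts non-degenerately. The integrated form on $L^2(\sH)$ is
\[L_\pi(f)v(x)=\int_{G^x}\pi(f(g))v(s(g))\Delta^{-1/2}(g)\,dg .\]
By the disintegration theorem \cite[Thm.~4.13]{MW08}, every non-degenerate representation of $C^*(\sB)$ on a separable Hilbert space is equivalent to some $L_\pi$.

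We denote by $\tilde\pi$ the strict representation on the spaces $L^2(G^x)\otimes\sH_x$ given by $(\tilde\pi(b)v)(t)=\pi(b)v(g^{-1}t)$ for $b\in\sB_g$. Its integrated form factors through $C^*_r(\sB)$. Indeed, multiplication by $\Delta^{1/2}$ turns it into the representation of \cite[Lem.~2]{SW13a}, which is induced from $A$.

Put $M_x=\pi(A_x)''$, $N_x=\pi(A_x)'$ and $Z_x=M_x\cap N_x$. By saturation, $\pi(\sB_g)\sH_{s(g)}$ is total in $\sH_{r(g)}$. Since $S\in N_{s(g)}$ commutes with the Gram matrices $(\pi(b_i^*b_j))_{ij}$ of elements of $\sB_g$, the formula
\begin{equation}\label{eq:beta}
\beta_g(S)\pi(b)=\pi(b)S,\qquad b\in\sB_g,
\end{equation}
defines an isomorphism $\beta_g\colon N_{s(g)}\to N_{r(g)}$. These isomorphisms form a Borel action of $G$, which restricts to the centres $Z_x$. A field $S_x\in N_x$ is \emph{invariant} if $\beta_g(S_{s(g)})=S_{r(g)}$ for all $g$.

\begin{lem}\label{lem:commutant}
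The commutant of $L_\pi(C^*(\sB))$ consists of the bounded Borel fields $S_x\in N_x$ with $\beta_g(S_{s(g)})=S_{r(g)}$ for $\nu$-almost all $g$. Each of them agrees $\mu$-almost everywhere with an invariant field.
\end{lem}
\begin{proof}
An operator in the commutant commutes with the multipliers $C_0(X)$ and $A$, so it is a field $S_x\in N_x$. Testing against $L_\pi(\varphi f)$ for countably many $\varphi\in C_c(G)$ and $f\in C_c(\sB)$ gives $S_{r(g)}\pi(b)=\pi(b)S_{s(g)}$ for almost all $g$ and all $b\in\sB_g$. The converse is clear. The set of $x$ for which $t\mapsto\beta_t(S_{s(t)})$ is essentially constant on $G^x$ is Borel, invariant and conull. Replace $S_x$ by that constant on this set, and by $0$ elsewhere.
\end{proof}

\subsection{The two notions of amenability}
Let $W$ be a $G$-space with anchor map $r$ and an invariant continuous system of measures $\sigma^x$ on $W^x=r^{-1}(x)$. The main example is $(G,\lambda)$. On $C_c(W,r^*\sA)$ we use the $A$-valued inner product $\langle\xi,\xi'\rangle(x)=\int\xi(w)^*\xi'(w)\,d\sigma^x(w)$ and its norm. We put
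\[\Phi_\xi(b)=\int\xi(w)^*\,b\,\xi(g^{-1}w)\,d\sigma^{r(g)}(w),\qquad b\in\sB_g .\]
This map is linear on fibres and preserves $C_c(\sB)$. By the Cauchy--Schwarz inequality, $\|\Phi_\xi(b)\|\le\|\xi\|^2\|b\|$.

\begin{defn}[{\cite[Def.~3.1]{Kra22}}]
The bundle $\sB$ has the \emph{approximation property} if there is a bounded sequence $(\xi_n)$ in $C_c(G,r^*\sA)$ such that $\Phi_{\xi_n}\circ f\to f$ uniformly for every $f\in C_c(\sB)$.
\end{defn}

Given a strict representation and a Borel section $\zeta$ of $r^*Z$ over a Borel $G$-space $W$, we write $(g\cdot\zeta)(w)=\beta_g(\zeta(g^{-1}w))$ for $w\in W^{r(g)}$. For $W=G$ we put
\[\|\zeta\|^2=\operatorname*{ess\,sup}_x\Big\|\int_{G^x}\zeta(t)^*\zeta(t)\,dt\Big\|,\qquad
\theta_\zeta(g)=\int_{G^{r(g)}}\zeta(t)^*(g\cdot\zeta)(t)\,dt .\]

\begin{defn}\label{defn:amenable}
A strict representation is \emph{amenable} if there are Borel sections $\zeta_n\colon G\to r^*Z$ such that $\sup_n\|\zeta_n\|<\infty$ and $\theta_{\zeta_n}\to1$ weak-$*$ in $L^\infty(G,r^*Z,\nu)$. The bundle $\sB$ is \emph{measurewise amenable} if all its strict representations are amenable.
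\end{defn}

\begin{rem}
Up to invariant null sets, the strict representations of a semi-direct product bundle are the maps $(a,g)\mapsto\pi_{r(g)}(a)U_g$ coming from covariant representations, and then $\beta_g=\Ad U_g$. So for actions this is the notion of \cite[Defs.~4.1 and 4.9]{Kra22}.
\end{rem}

\subsection{Reiter sequences}
By a \emph{proper measured $G$-space} we mean a standard Borel $G$-space $W$ with an invariant Borel system of $\sigma$-finite measures $\sigma^x$, for which there is a Borel function $c\ge0$ with $\int_{G^{r(w)}}c(t^{-1}w)\,dt=1$ for all $w\in W$. Such a cutoff function exists for every topologically proper $G$-space \cite[\S6]{Tu99}. It also exists if there is an equivariant Borel map $\rho\colon W\to G$, since one can then take $c(w)=\eta_0(\rho(w)^{-1})$.

Fix a strict representation. For a positive Borel section $p\colon W\to r^*Z$ with $\int p\,d\sigma^x\le1$ for all $x$, put
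\[\vartheta_p(g)=\int\min(p,g\cdot p)\,d\sigma^{r(g)}\in Z_{r(g)} .\]
With all integrals taken against $\sigma^{r(g)}$, we have
\begin{equation}\label{eq:overlap}
\int p-\int|p-g\cdot p|\le\vartheta_p(g)\le\int p\le 1,\qquad \int|p-g\cdot p|\le2(1-\vartheta_p(g)).
\end{equation}
A sequence $(p_n)$ of such sections is a \emph{Reiter sequence on $W$} if $\vartheta_{p_n}\to1$ weak-$*$ in $L^\infty(G,r^*Z,\nu)$. As $0\le\vartheta_{p_n}\le1$, this can be tested with one faithful normal state, and it follows from ultraweak convergence at almost every $g$.

\begin{lem}\label{lem:reiter}
If a strict representation has a Reiter sequence on a proper measured $G$-space, then it has one on $G$, and it is amenable.
\end{lem}
\begin{proof}
Put $c_m=\min(c,m)$ and $\kappa_m(w)=\int_{G^{r(w)}}c_m(t^{-1}w)\,dt$, so that $\kappa_m\uparrow1$. For $p$ as above, let $q(t)=\int c_m(t^{-1}w)p(w)\,d\sigma^{r(t)}(w)$. Then $q\le m$ and $\int_{G^x}q\le1$. By invariance of $\sigma$, the section $g\cdot q$ is given by the same formula with $g\cdot p$ in place of $p$. Hence
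\[\vartheta_q(g)\ge\int\kappa_m\min(p,g\cdot p)\,d\sigma^{r(g)},\]
and the right side increases to $\vartheta_p(g)$ as $m\to\infty$. Choosing $m$ large for each $p_n$, we get a Reiter sequence $(q_n)$ on $G$. The sections $\zeta_n=q_n^{1/2}$ satisfy $\|\zeta_n\|\le1$ and $\vartheta_{q_n}\le\theta_{\zeta_n}\le1$.
\end{proof}

\section{Amenability and the approximation property}

This section is devoted to the following two theorems.

\begin{thm}\label{thm:main}
For a Fell bundle $\sB$ over $G$, the following are equivalent.
\begin{enumerate}
\item\label{m1} $\sB$ has the approximation property.
\item\label{m2} There is a bounded net $(\xi_i)$ in $C_c(G,r^*\sA)$ such that $\Phi_{\xi_i}\circ f\to f$ in the norm of $C^*(\sB)$ for every $f\in C_c(\sB)$.
\item\label{m3} The approximation property is witnessed by a sequence with $\|\xi_n\|\le1$.
\item\label{m4} Every strict representation of $\sB$ has a Reiter sequence on $G$.
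\item\label{m5} $\sB$ is measurewise amenable.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:equiv}
Let $\sB$ and $\sC$ be Fell bundles over groupoids $G$ and $H$ which are equivalent in the sense of \cite[\S6]{MW08}. If $\sC$ has the approximation property, then so does $\sB$.
\end{thm}

\subsection{Averaging along an equivalence}
Let $\sE\to W$ be an equivalence between $\sB$ and $\sC$. We compute in the linking bundle \cite{SW13b}, so that the two inner products on $\sE$ are written $ee'^*\in\sB$ and $e^*e'\in\sC$. For $w,w'\in W^x$, we denote by $w^{-1}w'$ the element $h\in H$ with $wh=w'$. The maps $h\mapsto wh$ carry the Haar system of $H$ to a $G$-invariant continuous system $\sigma$ on the proper $G$-space $W$. The bundle $\sB$ is an equivalence from itself to itself, with $(W,\sigma)=(G,\lambda)$.

\begin{prop}\label{prop:average}
Suppose that $\sC$ satisfies condition \eqref{m2} of Theorem \ref{thm:main}. Then there is a sequence $(\xi_n')$ in the unit ball of $C_c(W,r^*\sA)$ such that $\Phi_{\xi_n'}\circ f\to f$ uniformly for every $f\in C_c(\sB)$.
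\end{prop}
\begin{proof}
The formula $x\mapsto\int e(w)e'(w)^*d\sigma^x(w)$ defines a left $A$-valued inner product on $C_c(W,\sE)$. Its values span a dense ideal of $A$, because they do so in each fibre. Hence $A$ has an approximate unit consisting of contractions of the form
\[u(x)=\sum_{j=1}^m\int e_j(w)e_j(w)^*\,d\sigma^x(w),\qquad e_j\in C_c(W,\sE).\]
Fix such an element $u$ and a net $(\xi_i)$ for $\sC$ as in \eqref{m2}. Define $\xi_i'\in C_c(W,r^*\sA)$ by
\[\xi_i'(z)=\sum_j\int e_j(w)\,\xi_i(w^{-1}z)\,e_j(w)^*\,d\sigma^{r(z)}(w).\]
Let $b\in\sB_g$ and $x=r(g)$. Invariance of $\sigma$ and the substitution $z=wh$ give
\begin{equation}\label{eq:average}
\Phi_{\xi_i'}(b)=\sum_{j,l}\iint e_j(w)\,\Phi_{\xi_i}\big(e_j(w)^*\,b\,e_l(g^{-1}w')\big)\,e_l(g^{-1}w')^*\,d\sigma^x(w)\,d\sigma^x(w').
\end{equation}
If $\Phi_{\xi_i}$ is replaced by the identity, the right side becomes $u(r(g))\,b\,u(s(g))$. We claim that for $f\in C_c(\sB)$,
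\begin{equation}\label{eq:ufu}
\Phi_{\xi_i'}(f(g))\to u(r(g))f(g)u(s(g))\quad\text{uniformly in } g.
\end{equation}

Fix $j,l$ and put $D_i=\Phi_{\xi_i}-\id$ and $F(g,w,w')=e_j(w)^*f(g)e_l(g^{-1}w')\in\sC_{w^{-1}w'}$. We have to show that
\[I_i(g)=\iint e_j(w)\,D_i(F(g,w,w'))\,e_l(g^{-1}w')^*\,d\sigma^x(w)\,d\sigma^x(w')\]
tends to $0$ uniformly on $\supp f$. Only triples $(g,w,w')$ in a fixed compact set contribute. By a partition of unity and the Stone--Weierstrass theorem, $F$ is on this set a uniform limit of finite sums of sections
\[\varphi_0(g)\varphi_1(w)\varphi_2(w')\,d(w^{-1}w'),\]
where $d\in C_c(\sC)$ and $\varphi_0,\varphi_1,\varphi_2$ are compactly supported continuous functions bounded by $1$. The maps $D_i$ are uniformly bounded, and so are the $\sigma^x$-measures of $\supp e_j$ and $\supp e_l$. We may therefore replace $F$ by one such section.

Let $b\in\sB_g$ be a contraction. Put $e=\varphi_1e_j$ and $e'(w')=\overline{\varphi_2(w')}\,b\,e_l(g^{-1}w')$. Then
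\[I_i(g)b^*=\varphi_0(g)\iint e(w)\,(D_i\circ d)(w^{-1}w')\,e'(w')^*\,d\sigma^x(w)\,d\sigma^x(w').\]
The algebra $C^*(\sC)$ acts by convolution on the Hilbert $A_x$-module of square-integrable sections $W^x\ni w\mapsto v(w)\in\sE_w^*$; this is part of the regular representation of the linking bundle. The double integral is the coefficient of $D_i\circ d$ at the vectors $e^*$ and $e'^*$. Both have norm at most $1$, because $\|u\|\le1$. Taking the supremum over $b$ gives $\|I_i(g)\|\le\|D_i\circ d\|_{C^*(\sC)}\to0$, which proves \eqref{eq:ufu}.

The same argument, with $g$ a unit and the factors $b$ and $f(g)$ omitted, shows that $\langle\xi_i',\xi_i'\rangle\to u^2$ in $A$. Thus $\limsup_i\|\xi_i'\|\le1$. Given finitely many $f$, we first choose $u$ so that the limit in \eqref{eq:ufu} is uniformly close to $f$, then choose $i$ large, and then divide $\xi_i'$ by $\max(1,\|\xi_i'\|)$. Separability of $\sB$ yields the sequence.
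\end{proof}

\subsection{Passing to the centre}

\begin{prop}\label{prop:centre}
Let $W$ be a $G$-space with an invariant continuous system $\sigma$. Let $(\xi_n)$ be a sequence in the unit ball of $C_c(W,r^*\sA)$ such that $\Phi_{\xi_n}(b)\to b$ for every $b\in\sB$. Then every strict representation of $\sB$ has a Reiter sequence on $W$.
\end{prop}
\begin{proof}
For $b\in\sB_g$, put $\delta_n(w)=\xi_n(w)b-b\,\xi_n(g^{-1}w)$. Then
\begin{equation}\label{eq:quasicentral}
0\le\int\delta_n^*\delta_n\,d\sigma^{r(g)}\le b^*b-b^*\Phi_{\xi_n}(b)-\Phi_{\xi_n}(b)^*b+\Phi_{\xi_n}(b^*b)\longrightarrow0 .
\end{equation}
For $a\in A_x$, this and the Cauchy--Schwarz inequality give $\langle\xi_n,\xi_n\rangle(x)a-\Phi_{\xi_n}(a)\to0$. Hence $\langle\xi_n,\xi_n\rangle(x)\to1$ strictly.

Let $(\mu,\sH,\pi)$ be a strict representation. We ignore the invariant set where $\sH_x=0$. Choose a Borel field of faithful normal states $\omega_x$ on $M_x$. The formula $\omega_x(z\,\mathbb E_x(m))=\omega_x(zm)$ for $z\in Z_x$ defines a Borel field of normal conditional expectations $\mathbb E_x\colon M_x\to Z_x$. Put
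\[p_n(w)=\mathbb E_{r(w)}\big(\pi(\xi_n(w)^*\xi_n(w))\big).\]
Then $\int p_n\,d\sigma^x\le1$, and these integrals tend to $1$ ultraweakly. By \eqref{eq:overlap}, it remains to show for each $g$, with $x=r(g)$ and $y=s(g)$, that
\begin{equation}\label{eq:defect}
\int\omega_x(|p_n-g\cdot p_n|)\,d\sigma^x\to0 .
\end{equation}

Let $\mathbb L$ be the linking $C^*$-algebra on $\sH_x\oplus\sH_y$ whose corners are the images of $A_x$, $\sB_g$, $\sB_{g^{-1}}$ and $A_y$. Put $\mathbb M=\mathbb L''$. By \eqref{eq:beta}, the centre of $\mathbb M$ is $\cZ=\{\beta_g(z)\oplus z: z\in Z_y\}$. Define contractions
\[\Xi_n\colon\sH_x\oplus\sH_y\to L^2(W^x)\otimes(\sH_x\oplus\sH_y),\qquad
\Xi_n(w)=\pi(\xi_n(w))\oplus\pi(\xi_n(g^{-1}w)).\]
By \eqref{eq:quasicentral}, $\|\Xi_na-(1\otimes a)\Xi_n\|\to0$ for all $a\in\mathbb L$. So the contractions
\[P_n\colon L^\infty(W^x)\vt\cZ\to\mathbb M,\qquad P_n(\phi)=\Xi_n^*\phi\,\Xi_n,\]
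satisfy $\sup_{\|\phi\|\le1}\|[P_n(\phi),a]\|\to0$. In other words, $\|\omega\circ P_n\|\to0$ whenever $\omega=a\omega'-\omega'a$ with $a\in\mathbb L$ and $\omega'\in\mathbb M_*$. The annihilator of these functionals in $\mathbb M$ is $\cZ$. By the Hahn--Banach theorem, they span a norm dense subspace of the normal functionals vanishing on $\cZ$. Hence $\|\omega\circ P_n\|\to0$ for every such functional.

This applies to $\omega(m)=\omega_x\big(\mathbb E_x(m_{11})-\beta_g(\mathbb E_y(m_{22}))\big)$. Identifying $\cZ$ with $Z_x$, we have $\omega(P_n(\phi))=\int\omega_x(\phi\,(p_n-g\cdot p_n))\,d\sigma^x$. So $\|\omega\circ P_n\|$ is the integral in \eqref{eq:defect}.
\end{proof}

\subsection{Square roots of almost invariant operators}
We now prepare the implication \eqref{m5}$\Rightarrow$\eqref{m2}. Write $B=C^*(\sB)$. Let $E$ be the Hilbert $A$-module completion of $C_c(G,r^*\sA)$, and put $\cE=E\otimes_AB$. For a strict representation, we have
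\[\cE\otimes_BL^2(\sH)=E\otimes_AL^2(\sH)=L^2(G,r^*\sH,\nu),\]
which is the space of $L_{\tilde\pi}$. Each $\xi\in E$ defines $T_\xi\in\cK(A,E)$ by $T_\xi a=\xi a$, and every element of $\cK(A,E)$ has this form. A scalar function $\varphi\in C_c(G)$ defines $T_\varphi\in\cL(A,E)$ by $(T_\varphi a)(t)=\varphi(t)a(r(t))$. The ranges of the $T_\varphi$ span a dense subspace of $E$. We denote an operator on $E$, or from $A$ to $E$, and its tensor products with $1_B$ or $1_{L^2(\sH)}$ by the same letter.

\begin{lem}\label{lem:Lambda}
For $f\in C_c(\sB)$ there is $\Lambda(f)\in\cL(\cE)$ which induces $L_{\tilde\pi}(f)$ for every strict representation. We have $k\Lambda(f),\Lambda(f)k\in\cK(\cE)$ for $k\in\cK(E)$, and
\begin{equation}\label{eq:compress}
T_\xi^*\Lambda(f)T_\xi=\Phi_\xi\circ f,\qquad\xi\in C_c(G,r^*\sA).
\end{equation}
\end{lem}
\begin{proof}
For $\varphi\in C_c(G)$, we have
\[(L_{\tilde\pi}(f)T_\varphi v)(t)=\int_{G^{r(t)}}\varphi(g^{-1}t)\pi(f(g))v(s(g))\Delta^{-1/2}(g)\,dg .\]
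Let $V$ be a compact neighbourhood of $\supp f\cdot\supp\varphi$ and let $\delta>0$. For $g\in\supp f$ and $t\in G^{r(g)}$, we can approximate $\varphi(g^{-1}t)$ uniformly within $\delta$ by a finite sum $\sum_j\varphi_j(t)\varphi_j'(g)$, where $\varphi_j,\varphi_j'\in C_c(G)$ and $\supp\varphi_j\subseteq V$. The Schur test gives
\[\Big\|L_{\tilde\pi}(f)T_\varphi-\sum_jT_{\varphi_j}L_\pi(\varphi_j'f)\Big\|\le\delta\,\|f\|_I\sup_x\lambda^x(V)^{1/2}\]
for all $\pi$. Thus $L_{\tilde\pi}(f)T_\varphi$ is induced by an element of $\cK(B,\cE)$ that does not depend on $\pi$.

Choose $\pi$ with $L_\pi$ faithful and view $\cE$ as a space of operators from $L^2(\sH)$ to $L^2(G,r^*\sH,\nu)$. By the above, left multiplication by $L_{\tilde\pi}(f)$ preserves $\cE$. This defines $\Lambda(f)$, with adjoint $\Lambda(f^*)$. Compactness follows because $\cK(E)$ is the closed span of the operators $T_\varphi aT_{\varphi'}^*$ with $a\in A$. Finally, \eqref{eq:compress} follows from the fibrewise identity $T_\xi^*\tilde\pi(b)T_\xi=\pi(\Phi_\xi(b))$.
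\end{proof}

The next estimate is well known. What matters for us is that $\|k\|$ does not appear in it.

\begin{lem}\label{lem:sqrt}
If $k\ge0$ and $y$ are elements of a $C^*$-algebra, then
\[\|[k^{1/2},y]\|\le2\,\|y\|^{1/2}\,\|[k,y]\|^{1/2}.\]
\end{lem}
\begin{proof}
Use $k^{1/2}=\frac1\pi\int_0^\infty k(k+\tau)^{-1}\tau^{-1/2}d\tau$. The commutator
\[[k(k+\tau)^{-1},y]=\tau(k+\tau)^{-1}[k,y](k+\tau)^{-1}\]
has norm at most $\min(2\|y\|,\|[k,y]\|/\tau)$. Integrating gives the constant $4\sqrt2/\pi<2$.
\end{proof}

We say that $\eta\in C_c(G)$ is \emph{adapted} to a finite set $F\subseteq C_c(\sB)$ if $\eta\ge0$ and $\int_{G^x}\eta\le1$ for all $x$, with equality on $r(\supp f)\cup s(\supp f)$ for all $f\in F$. Adapted functions always exist.

\begin{lem}\label{lem:K}
Let $(\mu,\sH,\pi)$ be amenable, with $\|\zeta_n\|\le C$ in Definition \ref{defn:amenable}, and let $\eta$ be adapted to $F$. Then there is a net of positive operators $K_i$ in the bicommutant of $\cK(E)$ on $L^2(G,r^*\sH,\nu)$ such that
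\begin{enumerate}
\item $K_i$ commutes with $L_{\tilde\pi}(C_c(\sB))$;
\item $\|T_\eta^*K_iT_\eta\|\le C^2$;
\item $T_\eta^*K_iL_{\tilde\pi}(f)T_\eta\to L_\pi(f)$ ultraweakly for all $f\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\int_{G^x}\zeta_n^*\zeta_n\le C^2$ for every $x$. Multiply $\zeta_n$ by the indicator functions of the sets $\{t\in V_m:\|\zeta_n(t)\|\le m\}$, where the $V_m$ form a compact exhaustion of $G$. By dominated convergence, we obtain a net of bounded, compactly supported sections $\zeta$ with the same bound and with $\theta_\zeta\to1$ weak-$*$. For such $\zeta$, define operators on $L^2(G^x)\otimes\sH_x$ by
\[(R_xv)(t)=\int_{G^x}\beta_h(\zeta(h^{-1}t))\,v(h)\,dh .\]
They are uniformly bounded by the Schur test. We take $K=R^*R$.

The commutant of $\cK(E)$ on $E\otimes_AL^2(\sH)$ is $1\otimes\pi(A)'$ \cite{Rie74}. Since $R_x$ commutes with $1\otimes N_x$, the operator $K$ lies in the bicommutant of $\cK(E)$. By \eqref{eq:beta} and left invariance of $\lambda$, we have $R_{r(g)}\tilde\pi(b)=\tilde\pi(b)R_{s(g)}$ for $b\in\sB_g$. This gives (1).

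For $h\in G^x$, define $J_h\colon\sH_x\to L^2(G^x)\otimes\sH_x$ by $(J_hv)(t)=\beta_h(\zeta(h^{-1}t))v$. For $h,h''\in G^x$, $b\in\sB_g$ and $h'\in G^{s(g)}$, we have
\[\|J_h\|\le C,\qquad J_h^*J_{h''}=\beta_h(\theta_\zeta(h^{-1}h'')),\qquad\tilde\pi(b)J_{h'}=J_{gh'}\pi(b).\]
Since $R_xT_\eta=\int_{G^x}\eta(h)J_h\,dh$, we get (2), and also
\[(T_\eta^*KL_{\tilde\pi}(f)T_\eta v)(x)=\int_{G^x}\kappa_\zeta(g)\,\pi(f(g))v(s(g))\Delta^{-1/2}(g)\,dg,\]
where
\[\kappa_\zeta(g)=\int_{G^{r(g)}}\int_{G^{s(g)}}\eta(h)\eta(h')\,\beta_h(\theta_\zeta(h^{-1}gh'))\,dh'\,dh .\]
The map $(g,h,h')\mapsto h^{-1}gh'$ pulls $\nu$-null sets back to null sets. Indeed, for fixed $g$ and $h$ it carries $\lambda^{s(g)}$ to $\lambda^{s(h)}$, and by quasi-invariance $s(h)$ almost surely avoids any given $\mu$-null set. Hence the formula expressing $\kappa_\zeta$ in terms of $\theta_\zeta$ defines a normal positive map on $L^\infty(G,r^*Z,\nu)$. As $\eta$ is adapted to $F$, it follows that $\kappa_\zeta\to1$ weak-$*$ on $\supp f$, and boundedly so. This gives (3).
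\end{proof}

\begin{prop}\label{prop:HB}
If $\sB$ is measurewise amenable, then it satisfies condition \eqref{m2} of Theorem \ref{thm:main}.
\end{prop}
\begin{proof}
Suppose not. By \eqref{eq:compress} and density, for every integer $C\ge1$ there are a finite set $F=F_C\subseteq C_c(\sB)$ and $\varepsilon_C>0$ such that
\begin{equation}\label{eq:fail}
\max_{f\in F}\|T_\xi^*\Lambda(f)T_\xi-f\|\ge\varepsilon_C\qquad\text{for all }\xi\in E\text{ with }\|\xi\|\le C.
\end{equation}
Choose $\eta=\eta_C$ adapted to $F$. On the convex set
\[\mathcal S_C=\{k\in\cK(E): k\ge0,\ \|T_\eta^*kT_\eta\|\le C^2\},\]
Lemma \ref{lem:Lambda} allows us to define the affine map
\[\Theta_C(k)=\big([k,\Lambda(f)],\ T_\eta^*k\Lambda(f)T_\eta-f\big)_{f\in F}\in(\cK(\cE)\oplus B)^F .\]

\begin{claim}
The norm closure of $\Theta_C(\mathcal S_C)$ does not contain $0$.
\end{claim}
Let $k\in\mathcal S_C$ and $\delta=\|\Theta_C(k)\|$. The operator $k^{1/2}T_\eta$ is compact, so it equals $T_\xi$ for some $\xi\in E$, and $\|\xi\|\le C$. We have
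\[T_\xi^*\Lambda(f)T_\xi-T_\eta^*k\Lambda(f)T_\eta=T_\xi^*\,[\Lambda(f),k^{1/2}]\,T_\eta .\]
By Lemma \ref{lem:sqrt},
\[\|T_\xi^*\Lambda(f)T_\xi-f\|\le\delta+2C\,\|T_\eta\|\,\|\Lambda(f)\|^{1/2}\delta^{1/2}.\]
Since $\eta$ does not depend on $k$, the inequality \eqref{eq:fail} bounds $\delta$ from below. This proves the claim.

The Hahn--Banach theorem now gives bounded functionals $\psi_C$ with $\operatorname{Re}\psi_C\ge1$ on $\Theta_C(\mathcal S_C)$. Every functional on the separable algebras $B$ and $\cK(\cE)$ is a coefficient of a non-degenerate representation on a separable Hilbert space. By Rieffel's imprimitivity theorem, every such representation of $\cK(\cE)$ is induced from $B$. Taking a countable direct sum and disintegrating it, we find one strict representation $(\mu,\sH,\pi)$ in which all the $\psi_C$ are given by normal functionals, with $B$ acting on $L^2(\sH)$ and $\cK(\cE)$ acting on $L^2(G,r^*\sH,\nu)$. This representation is amenable. Fix $C$ so large that Lemma \ref{lem:K} applies, and let $(K_i)$ be the resulting net for $F_C$ and $\eta_C$.

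\begin{claim}
Each $K_i$ is the strong limit of a bounded net in $\mathcal S_C$.
\end{claim}
By Kaplansky's density theorem, $K_i$ is the strong limit of a bounded net of positive elements $k_j\in\cK(E)$. Put $a_j=T_\eta^*k_jT_\eta\in A$ and $c_j=\chi(a_j)$, where $\chi(\tau)=\min(1,C\tau^{-1/2})$. On $L^2(\sH)$ we have $c_j\to\chi(T_\eta^*K_iT_\eta)=1$ strongly. Let the unitization of $A$ act on $E$ by pointwise left multiplication. Then $c_jT_\varphi=T_\varphi c_j$ for all scalar functions $\varphi\in C_c(G)$. It follows that $c_j\to1$ strongly on $L^2(G,r^*\sH,\nu)$ as well, and that $T_\eta^*c_jk_jc_jT_\eta=c_ja_jc_j\le C^2$. So the net $(c_jk_jc_j)$ proves the claim.

By normality of $\psi_C$ and Lemma \ref{lem:K}(1), we conclude that
\[\operatorname{Re}\psi_C\Big(\big(0,\ T_\eta^*K_iL_{\tilde\pi}(f)T_\eta-L_\pi(f)\big)_{f\in F}\Big)\ge1\]
for all $i$. This contradicts Lemma \ref{lem:K}(3).
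\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Phi_\xi\circ f$ is supported in $\supp f$, uniform convergence implies convergence in $\|\cdot\|_I$. Thus \eqref{m1} implies \eqref{m2}. Proposition \ref{prop:average} with $\sE=\sB$ gives \eqref{m2}$\Rightarrow$\eqref{m3}, and \eqref{m3}$\Rightarrow$\eqref{m1} is trivial. The implications \eqref{m3}$\Rightarrow$\eqref{m4}$\Rightarrow$\eqref{m5}$\Rightarrow$\eqref{m2} are Proposition \ref{prop:centre}, Lemma \ref{lem:reiter} and Proposition \ref{prop:HB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
By Propositions \ref{prop:average} and \ref{prop:centre}, every strict representation of $\sB$ has a Reiter sequence on the proper $G$-space $W$ underlying the equivalence. By Lemma \ref{lem:reiter}, $\sB$ is measurewise amenable. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Nuclearity of cross-sectional algebras}

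For a $G$-space $Y$, let $\sB_Y$ be the pull-back of $\sB$ to the transformation groupoid $Y\rtimes G=\{(y,g):r(y)=r(g)\}$, in which $(y,g)$ has range $y$ and source $g^{-1}y$. One particular $G$-space will suffice as a test object, namely
\[\mathcal F(G)=\{(x,\Omega): x\in X,\ \Omega\subseteq G^x\text{ closed}\},\qquad g(s(g),\Omega)=(r(g),g\Omega).\]
It is a closed subspace of the product of $X$ with the compact metrizable space of closed subsets of $G$ in the Fell topology. Convergence of sequences in that topology is Kuratowski convergence, which shows that the action is continuous.

\begin{thm}\label{thm:nuclear}
For a Fell bundle $\sB$ over $G$, the following are equivalent.
\begin{enumerate}
\item\label{n1} $A$ is nuclear and $\sB$ has the approximation property.
\item\label{n2} $C^*_r(\sB_Y)$ is nuclear for every $G$-space $Y$.
\item\label{n3} $C^*_r(\sB_Y)$ is nuclear for $Y=\mathcal F(G)$.
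\end{enumerate}
If all isotropy groups of $G$ are discrete, these are also equivalent to
\begin{enumerate}\setcounter{enumi}{3}
\item\label{n4} $C^*_r(\sB)$ is nuclear.
\end{enumerate}
\end{thm}

We start with sufficiency. The first assertion below is \cite[Thm.~3.3 and \S5]{Kra22}. The second is \cite[Thm.~3.5]{Kra22} in the \'etale case, and was expected in general in \cite[\S5]{Kra22}.

\begin{prop}\label{prop:sufficient}
If $\sB$ has the approximation property, then $C^*(\sB)=C^*_r(\sB)$. If moreover $A$ is nuclear, then this algebra is nuclear.
\end{prop}
\begin{proof}
By \eqref{eq:compress}, we have $\|\Phi_\xi\circ f\|_{C^*(\sB)}\le\|\xi\|^2\|f\|_{C^*_r(\sB)}$. Together with Theorem \ref{thm:main}\eqref{m3}, this proves the first assertion.

Let $A$ be nuclear and let $(\mu,\sH,\pi)$ be a strict representation, with a Reiter sequence $(q_n)$ on $G$. The algebra $\pi(A)'=L^\infty(X,N,\mu)$ is injective. By quasi-invariance, the formula
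\[Q_n(S)_x=\int_{G^x}q_n(t)\,\beta_t(S_{s(t)})\,dt\]
defines completely positive contractions on it. Let $Q$ be a pointwise ultraweak cluster point. If $S$ is invariant, then $Q_n(S)_x=(\int_{G^x}q_n)S_x$, so $Q(S)=S$ by \eqref{eq:overlap}. For any self-adjoint $S$, the element
\[\beta_g(Q_n(S)_{s(g)})-Q_n(S)_{r(g)}=\int_{G^{r(g)}}(g\cdot q_n-q_n)(t)\,\beta_t(S_{s(t)})\,dt\]
lies between $\pm2\|S\|(1-\vartheta_{q_n}(g))$. So it tends to $0$ weak-$*$ in $L^\infty(G,r^*N,\nu)$. The maps sending $S$ to $g\mapsto\beta_g(S_{s(g)})$ and to $g\mapsto S_{r(g)}$ are normal, so they agree at $Q(S)$. By Lemma \ref{lem:commutant}, $Q$ is a conditional expectation onto $L_\pi(C^*(\sB))'$. This commutant is therefore injective, and $C^*(\sB)$ is nuclear.
\end{proof}

For the converse we reduce to a countable Borel groupoid, as is done without coefficients in \cite[\S6.2]{ADR00}. Countable sections of general measured groupoids were constructed by Ramsay \cite{Ram82}. In our situation there is a short direct argument.

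\begin{lem}\label{lem:section}
There is a Borel set $\Sigma\subseteq X$ which meets every orbit in a countable set and which meets every orbit with discrete isotropy groups.
\end{lem}
\begin{proof}
Suppose that $G^x_x$ is discrete. Choose a compact symmetric neighbourhood $U$ of $x$ in $G$ with $U^2\cap G^x_x=\{x\}$. By compactness of $U^2$, every sufficiently small compact neighbourhood $D\subseteq U\cap X$ of $x$ in $X$ satisfies $U^2\cap G|_D\subseteq\operatorname{int}U$. Then $H=U\cap G|_D$ is a compact subgroupoid which is open in $G|_D$. The quotient map $D\to D/H$ is a surjection of compact metrizable spaces, so there is a Borel set $\Sigma_D\subseteq D$ meeting each $H$-orbit exactly once. The cosets $gH$ partition each range fibre of $G|_D$ into open sets, so each $G|_D$-orbit contains only countably many $H$-orbits. Cover the points with discrete isotropy by countably many such sets $D$, and let $\Sigma$ be the union of the $\Sigma_D$.
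\end{proof}

\begin{prop}\label{prop:necessary}
Suppose that $C^*_r(\sB)$ is nuclear. Let $(\mu,\sH,\pi)$ be a strict representation such that $\mu$ is concentrated on an invariant Borel set $X_0$ with discrete isotropy groups. Then $N_x$ is injective for $\mu$-almost all $x$, and there is a Reiter sequence on $G$.
\end{prop}
\setcounter{claim}{0}
\begin{proof}
By Lemma \ref{lem:section}, there is a Borel set $\Sigma\subseteq X_0$ meeting each orbit in $X_0$ in a non-empty countable set. The Borel $G$-space $W=s^{-1}(\Sigma)$ has countable fibres $W^x$, which we equip with the counting measures. By the Lusin--Novikov theorem, these fibres are enumerated by Borel sections $\gamma_n\colon X_0\to W$, $n\geq 1$.

\begin{claim}
After shrinking $\Sigma$, there is an equivariant Borel field of isometries $\ell^2(W^x)\to L^2(G^x)$.
\end{claim}
Put $D=\{\gamma_1(x)^{-1}:x\in X_0\}$ and $D^y=D\cap G^y$. Each $t\in G|_{X_0}$ is uniquely a product $wd$ with $w\in W$ and $d\in D$, namely with $d=\gamma_1(s(t))^{-1}$. So $G^x$ is the disjoint union of the countably many sets $wD^{s(w)}$, $w\in W^x$. Hence every orbit in $X_0$ contains a point $y\in\Sigma$ with $\lambda^y(D^y)>0$. Discard all other points of $\Sigma$, keep $D$, and redefine $W$ and the $\gamma_n$. Let $u_y\in L^2(G^y)$ be the normalization of $1_{D^y}\eta_0^{1/2}$. Sending $\delta_w$ to the left translate of $u_{s(w)}$ by $w$ gives the required isometries.

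It follows that the strict representation on $\ell^2(W^x)\otimes\sH_x$ given by translation and $\pi$ is contained in $\tilde\pi$. Its integrated form thus factors through $C^*_r(\sB)$ and has an injective commutant $\mathcal R$. By Lemma \ref{lem:commutant}, $\mathcal R$ consists of the classes of bounded Borel fields $S_x\in\cL(\ell^2W^x)\vt N_x$ whose matrix entries satisfy
\begin{equation}\label{eq:entries}
S_{r(g)}(gw,gw')=\beta_g\big(S_{s(g)}(w,w')\big).
\end{equation}

Let $\Gamma=G|_\Sigma$, a Borel groupoid with countable fibres $\Gamma^y=W^y$. The null sets of $\mu_\Sigma=\sum_n2^{-n}(s\circ\gamma_n)_*\mu$ are the Borel subsets of $\Sigma$ with $\mu$-null saturation. In particular, $\mu_\Sigma$ is quasi-invariant for $\Gamma$. Restriction to $\Sigma$ identifies $\mathcal R$ with the algebra of $\Gamma$-invariant elements of
\[\mathcal M=L^\infty\big(\Sigma,\cL(\ell^2\Gamma^y)\vt N_y,\mu_\Sigma\big),\]
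the inverse being extension along $\gamma_1$. By injectivity, there is a conditional expectation $\Psi\colon\mathcal M\to\mathcal R$.

Write $\mathcal N=L^\infty(\Sigma,N,\mu_\Sigma)$, let $\cZ$ be its centre, and put $\mathcal D=L^\infty(\Gamma,r^*Z)\supseteq\cZ$. Define $\ev\colon\mathcal R\to\mathcal N$, $\iota\colon\mathcal N\to\mathcal R$ and $j\colon\mathcal D\to\mathcal M$ by
\[\ev(S)_y=S_y(y,y),\qquad\iota(n)_y=\diag_{w\in\Gamma^y}\beta_w(n_{s(w)}),\qquad j(\phi)_y=\diag_{w\in\Gamma^y}\beta_w(\phi(w^{-1})).\]
These maps are unital and completely positive, and $\ev\circ\iota=\id$. So $\mathcal N$ is injective, and $N_y$ is injective for $\mu_\Sigma$-almost all $y$. As $N_x$ is constant along orbits up to isomorphism, this proves the first assertion.

For a Borel bisection $U\subseteq\Gamma$ and $\phi\in\mathcal D$, let $U\cdot\phi$ be equal to $g\cdot\phi$ on $\Gamma^{r(g)}$ for $g\in U$, and to $0$ elsewhere. This operation preserves $\cZ$. The next step follows \cite{AD87} and \cite[Prop.~4.8]{Kra22}.

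\begin{claim}
The map $P=\ev\circ\Psi\circ j$ is a conditional expectation from $\mathcal D$ onto $\cZ$, and $P(U\cdot\phi)=U\cdot P(\phi)$.
\end{claim}
The map $j$ agrees with $\iota$ on $\cZ$, and $j(\mathcal D)$ commutes with $\iota(\mathcal N)$. Since $\Psi$ is an $\mathcal R$-bimodule map and $\ev$ is an $\mathcal N$-bimodule map, $P$ is the identity on $\cZ$ and takes values in $\cZ$. Define a partial isometry $v_U\in\mathcal R$ by $v_U\delta_w=\delta_{wg^{-1}}$ if $g\in U$ and $s(g)=s(w)$, and by $v_U\delta_w=0$ if $s(w)\notin s(U)$. Then $v_Uj(\phi)v_U^*=j(U\cdot\phi)$. For $S\in\mathcal R$ and $g\in U$, the equation \eqref{eq:entries} gives
\[\ev(v_USv_U^*)_{r(g)}=S_{r(g)}(g,g)=\beta_g(\ev(S)_{s(g)}),\]
and $\ev(v_USv_U^*)$ vanishes off $r(U)$. The claim follows.

\begin{claim}
There are positive Borel sections $p_n\colon\Gamma\to r^*Z$ with $\sum_{t\in\Gamma^y}p_n(t)\le1$ such that $\vartheta_{p_n}(g)\to1$ ultraweakly for all $g\in\Gamma$ with $r(g)$ outside a $\mu_\Sigma$-null set.
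\end{claim}
This is Day's convexity argument. Fix a faithful normal state $\omega$ on $\cZ$ and countably many Borel bisections $U$ covering $\Gamma$. Write $\omega(U\cdot z)=\omega(h_Uz)$ with $0\le h_U\in L^1(\cZ,\omega)$. Let $e$ run through the spectral projections $1_{[0,m]}(h_U)$, $m\in\mathbb N$. The state $\varphi=\omega\circ P$ satisfies
\[\varphi|_\cZ=\omega,\qquad\varphi(U\cdot(e\phi))=\varphi(h_Ue\phi)\quad(\phi\in\mathcal D).\]
Normal states are weak-$*$ dense in the state space of $\mathcal D$. By Mazur's theorem, there is a sequence of normal states $\varphi_n$ which satisfies each of these countably many identities of functionals asymptotically in norm.

Write $\varphi_n(\phi)=\omega(\sum_tp_n(t)\phi(t))$ with a positive density $p_n$, the sum running over range fibres. Then $\sum_tp_n(t)\to1$ in $L^1(\cZ,\omega)$. Dividing $p_n$ by $\max(1,\sum_tp_n(t))$ changes $\varphi_n$ by a norm null sequence, so we may assume that $\sum_tp_n(t)\le1$. We have
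\[\varphi_n(h_Ue\phi)=\omega\Big(\sum_t(U\cdot p_n)(t)\,(U\cdot(e\phi))(t)\Big).\]
The second identity therefore says that $\omega\big((U\cdot e)\sum_t|p_n-U\cdot p_n|(t)\big)\to0$. The sums are bounded by $2$, and $U\cdot e\uparrow1_{r(U)}$ as $m\to\infty$. So the same holds with $1_{r(U)}$ in place of $U\cdot e$. Passing to a subsequence along which all these convergences hold almost everywhere, and using \eqref{eq:overlap}, we obtain the claim.

Finally, put $p_n'(w)=\beta_{\gamma_1(x)}(p_n(\gamma_1(x)^{-1}w))$ for $w\in W^x$. For $g\in G|_{X_0}$, we have
\[\vartheta_{p_n'}(g)=\beta_{\gamma_1(r(g))}\Big(\vartheta_{p_n}\big(\gamma_1(r(g))^{-1}\,g\,\gamma_1(s(g))\big)\Big).\]
This tends to $1$ ultraweakly whenever $r(g)$ lies outside a $\mu$-null set. So $(p_n')$ is a Reiter sequence on $W$. Since $W\subseteq G$ is a proper measured $G$-space, Lemma \ref{lem:reiter} finishes the proof.
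\end{proof}

\begin{lem}\label{lem:fibre}
If $C^*_r(\sB)$ is nuclear and $G^y_y$ is discrete, then $A_y$ is nuclear.
\end{lem}
\begin{proof}
Let $\rho$ be a non-degenerate representation of $A_y$ on a separable Hilbert space $H_\rho$. The measure $\mu=s_*(\eta_0\lambda^y)$ is quasi-invariant and is concentrated on the orbit of $y$, which is $\sigma$-compact. Put
\[\sH_x=\bigoplus_{t\in G^x_y}\sB_t\otimes_\rho H_\rho,\qquad\pi(b)(b'\otimes v)=bb'\otimes v.\]
Choose Borel maps $\gamma_n$ on the orbit which enumerate the countable sets $G^x_y$. The sections $x\mapsto f(\gamma_n(x))\otimes v$, with $f\in C_c(\sB)$, make $(\mu,\sH,\pi)$ a strict representation. By Proposition \ref{prop:necessary}, $N_x$ is injective for some $x$ in the orbit, hence for $x=y$. Since $\rho$ is contained in $\pi|_{A_y}$, its commutant is a corner of $N_y$ and is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nuclear}]
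Assume \eqref{n1}, and let $(\xi_n)$ witness the approximation property. Let $Y$ be a $G$-space, and choose $\chi_n\in C_c(Y)$ with $0\le\chi_n\le1$ which are eventually $1$ on each compact set. Every section in $C_c(\sB_Y)$ is a uniform limit of sums of sections $\varphi(y,g)f(g)$ with $\varphi\in C_c(Y\rtimes G)$ and $f\in C_c(\sB)$. So the vectors $(y,t)\mapsto\chi_n(y)\xi_n(t)$ witness the approximation property of $\sB_Y$. The unit algebra of $\sB_Y$ has nuclear fibres. Proposition \ref{prop:sufficient} now gives \eqref{n2}, which contains \eqref{n3} and \eqref{n4} as special cases.

If the isotropy groups are discrete, then \eqref{n4} implies \eqref{n1} by Lemma \ref{lem:fibre}, Proposition \ref{prop:necessary} and Theorem \ref{thm:main}.

Now assume \eqref{n3} and put $Y=\mathcal F(G)$. The point $(x,\{x\})$ has trivial isotropy in $Y\rtimes G$, and the fibre of $\sB_Y$ at this point is $A_x$. By Lemma \ref{lem:fibre}, all $A_x$ are nuclear, and hence so is $A$.

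Let $\mathbb P_x$ be the law of the support of a Poisson point process on $G^x$ with intensity $\lambda^x$, conditioned to be non-empty. This is a Borel family of probability measures on the fibres of $Y$, and $g\mathbb P_{s(g)}=\mathbb P_{r(g)}$. It is concentrated on the invariant Borel set $Y_0$ of pairs $(x,\Omega)$ with $\Omega$ non-empty and locally finite. The isotropy group of such a pair acts freely on the countable set $\Omega$. It is thus a countable locally compact group, and so it is discrete.

Let $(\mu,\sH,\pi)$ be a strict representation of $\sB$. The measure $\int\mathbb P_x\,d\mu(x)$ is quasi-invariant for $Y\rtimes G$, and with it $\pi$ pulls back to a strict representation of $\sB_Y$. Proposition \ref{prop:necessary} provides a Reiter sequence $p_n(y,t)$ on $Y\rtimes G$. Regard the set $Y\rtimes G$ as a proper measured $G$-space, with the diagonal action and $\sigma^x=\mathbb P_x\times\lambda^x$. On this space, $p_n$ has the overlap function
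\[g\mapsto\int\vartheta_{p_n}(y,g)\,d\mathbb P_{r(g)}(y),\]
which tends to $1$ weak-$*$. By Lemma \ref{lem:reiter}, $\pi$ is amenable. Theorem \ref{thm:main} now gives \eqref{n1}.
\end{proof}

\section{Non-discrete isotropy and remaining cases}

Some hypothesis is needed in the last part of Theorem \ref{thm:nuclear}, since $\mathrm{SL}(2,\mathbb R)$ is not amenable but has a nuclear reduced $C^*$-algebra. The following example shows that even compact abelian isotropy groups do not suffice.

\begin{eg}\label{eg}
Let the free group $\mathbb F_2$ act on $\mathbb T^{\mathbb F_2}$ by shifts, and let $\mathbb T\subseteq\mathbb T^{\mathbb F_2}$ be the subgroup of constants. Put
\[\tilde L=\mathbb T^{\mathbb F_2}\rtimes\mathbb F_2,\qquad L=\tilde L/\mathbb T .\]
Let $Y$ be a compact $\mathbb F_2$-space with an invariant probability measure, and let $L$ act on it through $\mathbb F_2$. The central extension $\tilde L\to L$ defines a Fell line bundle $\sB$ over $G=Y\rtimes L$.

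The algebra $C^*_r(\sB)$ is the direct summand of
\[C(Y)\rtimes_r\tilde L\cong C_0(Y\times\mathbb Z[\mathbb F_2])\rtimes_r\mathbb F_2\]
on which $\mathbb T$ acts by the identity character (or its conjugate, depending on conventions). So it is $C_0(Y\times\Omega)\rtimes_r\mathbb F_2$, where $\Omega\subseteq\mathbb Z[\mathbb F_2]$ consists of the elements with coefficient sum $1$ (or $-1$). Since $\mathbb F_2$ is torsion-free, it acts freely on the discrete set $\Omega$. The action on $Y\times\Omega$ is therefore proper, and $C^*_r(\sB)$ is nuclear.

For a line bundle, the approximation property means topological amenability of $G$. Together with the invariant measure on $Y$, this would make $L$ amenable, which it is not. If $Y$ is the profinite completion of $\mathbb F_2$, then every isotropy group of $G$ is the compact abelian group $\mathbb T^{\mathbb F_2}/\mathbb T$.
\end{eg}

\begin{rem}
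Taking $Y$ to be a point gives a line bundle over the group $L$ with nuclear reduced algebra and without the approximation property. As $L$ has a compact open normal subgroup, $L^\infty(L)$ has a conjugation invariant mean. So the converse implication stated for inner amenable groups in \cite[Thm.~C(4)]{BF25} cannot hold with this meaning of the term. The group $L$ is not SIN, and the example does not affect the SIN case treated there.
\end{rem}

We have kept the saturation, separability and Hausdorff assumptions of \cite{Kra22}. The first two enter through \eqref{eq:beta} and the disintegration theorem, and the third through the Hilbert module $E$. Our theorems therefore do not cover the non-saturated or non-separable bundles over groups in \cite{BF25}, nor the non-Hausdorff groupoids in \cite{Kra26}. We also do not decide whether nuclearity implies the approximation property of \cite{BM23} for Fell bundles over arbitrary inverse semigroups.

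\end{document}
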